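\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\kz}{k_0\langle X\rangle}
\newcommand{\ko}{k_1\langle X\rangle}
\newcommand{\Tt}{T^{(3)}}
\newcommand{\PP}{\mathcal P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{The central polynomials of the infinite dimensional Grassmann algebras over a commutative ring, and limit $T$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give generators for the $T$-space of central polynomials of the nonunitary infinite dimensional Grassmann algebra over an arbitrary commutative ring. For the unitary algebra we give a criterion for centrality over every commutative ring, and generators over a class of rings that includes all reduced rings and all $\ZZ/N$. These generators do not suffice in general, but over a Noetherian ring only finitely many further series are needed. We determine the Noetherian rings over which the two $T$-spaces are finitely generated. We also settle a problem of Gon\c calves, Krasilnikov and Sviridova: over an infinite field of characteristic $p>2$, the known limit $T$-spaces, all of which come from the central polynomials of the Grassmann algebra, are the only ones if and only if $p=3$.
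\end{abstract}

\section{Introduction and preliminaries}

Throughout, $k$ is a commutative ring with $1$ and $X=\{x_0,x_1,\dots\}$. We write $\ko$ for the free unitary associative $k$-algebra on $X$, and $\kz$ for the free nonunitary one. In either algebra, a \emph{value} of a polynomial is its image under an endomorphism, a \emph{$T$-space} is a submodule containing all values of its elements, and a \emph{$T$-ideal} is a $T$-space that is an ideal. The $T$-space and the $T$-ideal generated by a set $Y$ are denoted by $Y^S$ and $Y^T$. Put $[x_1,x_2,x_3]=[[x_1,x_2],x_3]$ and $\Tt=\{[x_1,x_2,x_3]\}^T$.

Let $G$ be the unitary $k$-algebra generated by $e_1,e_2,\dots$ subject to $e_ie_j=-e_je_i$ and $e_i^2=0$, and let $G_0$ be the nonunitary subalgebra generated by the $e_i$. Their identities form $T$-ideals $T(G)\subseteq\ko$ and $T(G_0)\subseteq\kz$. The polynomials taking only central values on them form $T$-spaces $CP(G)\subseteq\ko$ and $CP(G_0)\subseteq\kz$. We count the identities, and for $G$ the constants, among the central polynomials.

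Bekh-Ochir and Rankin \cite{BR} found generators of $CP(G_0)$ over a field, and of $CP(G)$ over an infinite field. The second description was obtained independently by Brand\~ao, Koshlukov, Krasilnikov and da Silva \cite{BKKS} and by Grishin \cite{Gr}, and it was extended to finite fields in \cite{BRf}. Over a field of odd characteristic neither $T$-space is finitely generated (\cite{BRn}; see also \cite{Sh,BKKS}). Over more general rings, Gordienko and Janssens \cite{GJ} determined the multilinear identities of $G$ in odd or zero characteristic, and Dor, Kanel-Belov and Vishne \cite{DKV} determined the identities of a generalized Grassmann algebra. We know of no description of $CP(G)$ or $CP(G_0)$ over rings such as $\ZZ$ or $\ZZ/9$.

A $T$-space is called \emph{limit} if it is maximal among those that are not finitely generated. Over an infinite field of characteristic $p>2$, it was shown in \cite{BKKS} that $CP(G)$ is a limit $T$-space. Gon\c calves, Krasilnikov and Sviridova \cite{GKS} then built limit $T$-spaces $R_1,R_2,\dots$ from the central polynomials of $G$ in $2,4,\dots$ variables, and asked whether there are any others \cite[Problem 1]{GKS}.

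To state our results, let $\PP$ consist of $1$ and the prime powers, and put
\[
 w_{n,q}=\prod_{i=1}^n[x_{2i-1},x_{2i}]x_{2i-1}^{q-1}x_{2i}^{q-1},\qquad w_{0,q}=1 .
\]
Let $K=\{f\mid 2f\in T(G)\}$ and $K_0=\{f\mid 2f\in T(G_0)\}$. These are just the ideals of identities when $2$ is invertible. For the nonunitary algebra we show that over \emph{every} commutative ring
\[
 CP(G_0)=\{w_{n,q}\mid n\ge1,\ q\in\PP\}^S+K_0,
\]
and we give explicit generators of $K_0$ (Theorem \ref{thm:nonunitary}).

For the unitary algebra, Proposition \ref{prop:criterion} characterizes the identities and the central polynomials over every commutative ring. We deduce (Theorem \ref{thm:unitary}) that
\begin{equation}\label{eq:unitary}
 CP(G)=\{w_{n,q},\ rx_0^qw_{n,q}\mid n\ge0,\ q\in\PP,\ r\in k,\ 2^{n+1}qr=0\}^S+K
\end{equation}
whenever $k$ satisfies the following condition.
\begin{itemize}
\item[$(*)$] If $p$ is a prime and $k$ has an element of additive order $p^2$, then every maximal ideal of finite index that contains $p$ is equal to $pk$.
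\end{itemize}
The condition holds for reduced rings, torsion-free rings, algebras over a field, rings without finite residue fields, Galois rings, and $\ZZ/N$. It cannot be dropped, since \eqref{eq:unitary} fails over $\ZZ[t]/(p^2,pt)$. Nevertheless, over every Noetherian ring $CP(G)$ is generated by the $w_{n,q}$ and finitely many series of the form $fx_0^Nw_{n,q}$ (Theorem \ref{thm:noeth}). That proof does not produce the polynomials $f$ explicitly.

Over a Noetherian ring, each of $CP(G)$ and $CP(G_0)$ is finitely generated exactly when $k$ is the product of a $\mathbb Q$-algebra and a ring in which $2$ is nilpotent (Theorem \ref{thm:fg}). Finally, we answer the question from \cite{GKS} in every odd characteristic: \emph{$CP(G),R_1,R_2,\dots$ are the only limit $T$-spaces if and only if $p=3$} (Theorem \ref{thm:limit}).

Our main tool is the description of $\ko/\Tt$ by differential forms. It is due to Feigin and Shoikhet \cite{FS} in characteristic zero, and to Bhupatiraju, Etingof, Jordan, Kuszmaul and Li \cite{BEJKL} over an arbitrary ring. The rest of this section sets it up.

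Let $\Omega=k[X]\otimes\Lambda(dx_0,dx_1,\dots)$ be the algebra of polynomial differential forms, with wedge signs omitted. We write $x^\alpha=x_0^{\alpha_0}x_1^{\alpha_1}\cdots$ and $\alpha!=\prod\alpha_i!$. For $I=\{i_1<\dots<i_t\}$ put $x_I=x_{i_1}\cdots x_{i_t}$ and $dx_I=dx_{i_1}\cdots dx_{i_t}$. If $t$ is even, put $u_I=[x_{i_1},x_{i_2}]\cdots[x_{i_{t-1}},x_{i_t}]$.

\begin{lemma}[\cite{BEJKL}, Section 3]\label{lem:basis}
Modulo $\Tt$, commutators are central and $[a,b][c,d]$ is alternating in $a,b,c,d$. The elements $x^\alpha u_I$ form a basis of $\ko/\Tt$. The linear map $\varphi:\ko\to\Omega$ with kernel $\Tt$ and $\varphi(x^\alpha u_I)=x^\alpha dx_I$ satisfies $\varphi([f,x_j])=d\varphi(f)\,dx_j$.
\end{lemma}

Let $\varphi_s(f)$ be the component of $\varphi(f)$ of degree $2s$, and put $\bar f=\varphi_0(f)$. We say that $f$ \emph{begins with} the $2s$-form $\omega$ if $\varphi_s(f)=\omega$ and $\varphi_j(f)=0$ for $j<s$. By Lemma \ref{lem:basis} and the Leibniz rule, $[g,h]$ begins with $d\bar g\,d\bar h$. If $f$ begins with $\omega$ and $g$ with $\eta$, then $fg$ begins with $\omega\eta$. Moreover $f(g_1,\dots,g_n)$ begins with the pullback of $\omega$ under $x_i\mapsto\bar g_i$.

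There are no forms of degree greater than $n$ in $n$ variables. This gives the following \emph{reduction principle}. Let $\Tt\subseteq U\subseteq V$ be submodules, and suppose that whenever $f\in V$ begins with $\omega$, some element of $U$ in the same variables begins with $\omega$. Then $U=V$.

\begin{lemma}\label{lem:handy}
\begin{enumerate}
\item[(i)] $\Tt\subseteq\{w_{1,1},w_{2,1}\}^S$.
\item[(ii)] For $n\ge1$, $qw_{n,q}$ is congruent to a commutator modulo $\Tt$.
\item[(iii)] If $q\mid q'$, then in $\ko$ both $x_0^{q'}w_{n,q'}$ and $w_{n,q'}$ are congruent modulo $\Tt$ to values of $x_0^qw_{n,q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), move a left factor to the right modulo commutators, and use $[a,b,c]y=[[a,b]y,c]-[a,b][y,c]$. For (ii), write $w_{n,q}=w_{1,q}w'$. Then $qw_{n,q}$ and $[x_1^qx_2^{q-1}w',x_2]$ have the same image under $\varphi$. For (iii), substitute $x_0^{q'/q}(x_1\cdots x_{2n})^{q'/q-1}$ for $x_0$. The result begins with the same $2n$-form as $x_0^{q'}w_{n,q'}$, and only $2n+1$ variables occur. To obtain $w_{n,q'}$, put $x_0=1$.
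\end{proof}

\begin{definition}
For a point $a=(a_i)$ with coordinates in $k$, let $J_a$ be the set of $h\in k[X]$ such that $h$ and all its iterated partial derivatives vanish at $a$. Let $J=\bigcap_aJ_a$.
\end{definition}

These are ideals closed under differentiation. The ideal $J_0$ is spanned by the $rx^\alpha$ with $\alpha!\,r=0$. In particular, the elements of $J\subseteq J_0$ have torsion coefficients.

\begin{proposition}\label{prop:criterion}
Let $k$ be any commutative ring and $f\in\ko$. Then
\begin{align*}
 f\in T(G)&\iff 2^s\varphi_s(f)\in J\Omega\quad\text{for all }s,\\
 f\in CP(G)&\iff 2^{s+1}d\varphi_s(f)\in J\Omega\quad\text{for all }s.
\end{align*}
For $f\in\kz$ the same holds with $G_0$ and $J_0$ in place of $G$ and $J$.
\end{proposition}

\begin{proof}
If $z_{ij}$ are commuting elements of square zero and $c_i=a_i+\sum_jz_{ij}$, then
\[
 h(c)=\sum_E(\partial^{\beta(E)}h)(a)\prod_{(i,j)\in E}z_{ij}.
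\]
Here $E$ runs over the sets of pairs, and $\beta(E)_i$ is the number of pairs in $E$ with first entry $i$. Any even elements $c_i$ of $G$ can be written in this way. Conversely, we may take the $z_{ij}$ to be products of disjoint pairs of generators. Hence $J$ consists of the commutative polynomials vanishing on the even part of $G$, and $J_0$ of those vanishing on the even part of $G_0$.

Write $\varphi(f)=\sum f_I\,dx_I$, and substitute $x_i=c_i+h_i$ with $c_i$ even and $h_i$ odd. We have $h_i^2=0$, $x_i^n=c_i^n+nc_i^{n-1}h_i$ and $[x_i,x_j]=2h_ih_j$. So $f$ takes the value
\[
 \sum_{I,L}2^{|I|/2}(\partial_Lf_I)(c)\,h_Lh_I,\qquad\text{where }\partial_L=\prod_{l\in L}\partial/\partial x_l .
\]
This is zero if all $2^{|I|/2}f_I$ lie in $J$. Otherwise choose $I$ minimal with $2^{|I|/2}f_I\notin J$, and choose $c$ at which this polynomial is nonzero. Let the $h_i$, $i\in I$, be distinct generators not occurring in $c$, and let the other $h_i$ be $0$. The value is then $2^{|I|/2}f_I(c)h_I\ne0$.

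This proves the first equivalence. The second follows by applying it to $[f,x_j]$, with $x_j$ a new variable. The proof for $G_0$ is identical.
\end{proof}

It follows that $\Tt\subseteq K\subseteq CP(G)$ and $\Tt\subseteq K_0\subseteq CP(G_0)$. The form $\varphi(w_{n,q})=\prod_{i=1}^{2n}x_i^{q-1}dx_i$ is closed, so $w_{n,q}$ is central, even modulo $\Tt$.

\section{The central polynomials of the infinite dimensional nonunitary Grassmann algebra over a commutative ring}

\begin{definition}
Let $S=\{w_{n,q}\mid n\ge1,\ q\in\PP\}^S\subseteq\kz$.
\end{definition}

We give both $x_i$ and $dx_i$ degree one in $x_i$, and put $\eps_i=dx_i/x_i$ and $\eps_I=dx_I/x_I$. A form of multidegree $m\neq0$ can be written $x^m\rho$, with $\rho$ in the exterior algebra on those $\eps_i$ for which $m_i>0$. Put $g=\gcd(m_i)$ and $\nu=\sum(m_i/g)\eps_i$. Then
\[
 d(x^m\rho)=g\,x^m\nu\rho .
\]
Let $q\mid g$, and let $L=\{l_2<\dots<l_{2s}\}$ and $I=\{i_1<\dots<i_{2s}\}$ lie in the support of $m$. Taking pullbacks, we find that
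\begin{align}
 w_{s,q}(x^{m/q}/x_L,x_{l_2},\dots,x_{l_{2s}})&\quad\text{begins with}\quad (g/q)\,x^m\nu\eps_L,\label{eq:sub1}\\
 (x^{m/q}/x_I)^q\,w_{s,q}(x_{i_1},\dots,x_{i_{2s}})&\quad\text{begins with}\quad x^m\eps_I.\label{eq:sub2}
\end{align}
Let $\PP(g)$ be the set of prime powers exactly dividing $g$, with $\PP(1)=\{1\}$. The integers $g/q$, for $q\in\PP(g)$, have no common factor.

\begin{lemma}\label{lem:split}
There is a decomposition $\omega=\omega'+\omega''$ of forms, given by integer matrices and preserving degree and multidegree, with the following properties.
\begin{enumerate}
\item[(i)] $d\omega'=0$. If $\omega$ has degree $0$, then $\omega'$ is its constant term. If $\omega$ has degree $2s\ge2$, then some element of $S$ in the same variables begins with $\omega'$.
\item[(ii)] If $\omega$ has multidegree $m\ne0$, then the coefficients of $g\omega''$ are integer combinations of those of $d\omega$.
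\item[(iii)] If $d\omega\in J_0\Omega$, then $\omega''\in J_0\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
In multidegree $0$ put $\omega''=0$. For each $m\ne0$ fix integers $b_i$ with $\sum b_im_i=g$, and let $\iota$ be the antiderivation with $\iota(\eps_i)=b_i$. Since $\iota(\nu)=1$, we have $\rho=\nu\,\iota(\rho)+\iota(\nu\rho)$. For $\omega=x^m\rho$ put
\[
 \omega'=x^m\nu\,\iota(\rho),\qquad \omega''=x^m\iota(\nu\rho).
\]
Then $d\omega'=0$, and (ii) is clear. In degree $0$ we have $\omega'=0$. In degree $2s\ge2$, $\omega'$ is a combination of forms $x^m\nu\eps_L$, so (i) follows from \eqref{eq:sub1} with $q$ running over $\PP(g)$. The substitution in \eqref{eq:sub1} is allowed in $\kz$ unless $x^{m/q}=x_L$, and in that case $\nu\eps_L=0$.

For (iii) we may assume that $\omega$ has multidegree $m$, because $J_0\Omega$ is multigraded. Write $x^m\nu\rho=\sum_Br_Bx^{\alpha(B)}dx_B$, where $x^{\alpha(B)}=x^m/x_B$. The hypothesis says that $g\,\alpha(B)!\,r_B=0$ for every $B$. Now $\omega''$ is a sum of terms $\pm b_ir_B\,x_ix^{\alpha(B)}dx_{B\setminus\{i\}}$ with $i\in B$. The factorial attached to $x_ix^{\alpha(B)}$ is $m_i\,\alpha(B)!$, and $g\mid m_i$. So each of these terms lies in $J_0\Omega$.
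\end{proof}

\begin{theorem}\label{thm:nonunitary}
Over any commutative ring, $CP(G_0)=S+K_0$. The $T$-ideal $K_0$ is spanned by $\Tt$ and the nonconstant $rx^\alpha u_I$ with $2^{1+|I|/2}\alpha!\,r=0$.
\end{theorem}

\begin{proof}
The description of $K_0$ and the inclusion $S+K_0\subseteq CP(G_0)$ follow from Proposition \ref{prop:criterion}. Let $f\in CP(G_0)$ begin with the $2s$-form $\omega$. Then $d(2^{s+1}\omega)\in J_0\Omega$, so $2^{s+1}\omega''\in J_0\Omega$ by Lemma \ref{lem:split} (iii). Thus $\omega''\in\varphi(K_0)$. By Lemma \ref{lem:split} (i), an element of $S$ begins with $\omega'$. The reduction principle completes the proof.
\end{proof}

\begin{corollary}\label{cor:nonunitary}
If $k$ is torsion-free, then $CP(G_0)=S$. If $k$ is a $\ZZ/p^e$-algebra with $p$ an odd prime, then
\[
 CP(G_0)=\{w_{1,1},w_{2,1},w_{n,p^j}\mid n,j\ge1\}^S+\{rx^\alpha\mid \alpha!\,r=0\}^T .
\]
\end{corollary}

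\begin{proof}
Apply Lemma \ref{lem:handy} (i) and (ii).
\end{proof}

Over a field of characteristic $p>2$ the last summand is $\{x_1^p\}^T$. Modulo $\Tt$ it contains $w_{n,p^j}$ for $j\ge2$, so we recover the description in \cite{BR}.

\section{The central polynomials of the infinite dimensional unitary Grassmann algebra over a commutative ring}

\begin{definition}
In $\ko$, let $\widetilde S=\{w_{n,q}\mid n\ge0,\ q\in\PP\}^S$, and let
\[
 S_1=\widetilde S+\{rx_0^qw_{n,q}\mid n\ge0,\ q\in\PP,\ r\in k,\ 2^{n+1}qr=0\}^S .
\]
\end{definition}

\begin{lemma}\label{lem:closed}
We have $S_1\subseteq CP(G)$. If $\omega$ is a $2s$-form with $2^{s+1}d\omega=0$, then some element of $S_1$ in the same variables begins with $\omega$.
\end{lemma}

\begin{proof}
The inclusion follows from Proposition \ref{prop:criterion}. Some element of $\widetilde S$ begins with $\omega'$. By Lemma \ref{lem:split} (ii), $\omega''$ is a sum of terms $rx^m\eps_I$ with $2^{s+1}gr=0$. Choose integers $c_q$ with $\sum_{q\in\PP(g)}c_qg/q=1$, and put $r_q=c_q(g/q)r$. Then $r=\sum r_q$ and $2^{s+1}qr_q=0$, so \eqref{eq:sub2} applies to each $r_qx^m\eps_I$.
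\end{proof}

The ideal $J$ need not be multigraded, so the analogue of Lemma \ref{lem:split} (iii) requires a different argument.

\begin{lemma}\label{lem:lift}
Suppose that $k$ satisfies $(*)$, and let $\eta$ be a form in $x_1,\dots,x_n$ with $d\eta\in J\Omega$. Then $\eta=\zeta+\theta$ with $d\zeta=0$ and $\theta\in J\Omega$. The forms $\zeta,\theta$ have the same degree and variables as $\eta$, and their coefficients lie in the ideal of $k$ generated by those of $\eta$.
\end{lemma}

\begin{proof}
The coefficients of $d\eta$ are torsion, hence so are those of $\eta''$. Replace $\eta$ by $\eta''$. Each primary component of this form is an integer multiple of it. We may therefore assume that $\eta$ has additive order $p^e$, with $p$ prime and $e\ge1$. By $(*)$, one of the following cases occurs.

\emph{Case 1: $e=1$.} Let $\iota_i$ be contraction with $x_i\,\partial/\partial x_i$. The operator $L_i=d\iota_i+\iota_id$ commutes with $d$, and acts in multidegree $m$ as multiplication by $m_i$. Put $\pi=\prod_{i=1}^n(1-L_i^{p-1})$. Then $\pi\eta$ is the part of $\eta$ with multidegree divisible by $p$, so it is closed. Write $1-\pi=\sum L_iP_i$, with each $P_i$ an integer polynomial in $L_1,\dots,L_n$. Then
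\[
 \eta=\Bigl(\pi\eta+d\sum\iota_iP_i\eta\Bigr)+\sum\iota_iP_i\,d\eta .
\]
The last sum lies in $J\Omega$, since $J\Omega$ is stable under $d$ and the $\iota_i$.

\emph{Case 2: no maximal ideal of finite index contains $p$.} We show that $d\eta=0$. Otherwise some $h\in J$ in $n$ variables has a coefficient $r\ne0$ with $p^er=0$. A maximal ideal $M$ containing the annihilator of $r$ contains $p$, so $k/M$ is infinite. Choose $1+\deg h$ elements of $k$ that are distinct modulo $M$, and let $v\notin M$ be their Vandermonde determinant. Since $h$ vanishes on $k^n$, we get $v^nr=0$. Thus $v^n\in M$, a contradiction.

\emph{Case 3: $k/pk$ is a finite field, say of order $\ell$.} Let $A\subseteq k^n$ be a set of representatives modulo $p$. For each $a\in A$, Lemma \ref{lem:split} in the coordinates $x_i-a_i$ gives $\eta=\zeta_a+\theta_a$ with $d\zeta_a=0$ and $\theta_a\in J_a\Omega$. Both forms are killed by $p^e$. Put
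\[
 E_a=\prod_{i=1}^n\bigl(1-(x_i-a_i)^{\ell-1}\bigr)^{p^e},\qquad \zeta=\sum_{a\in A}E_a\zeta_a,\qquad\theta=\eta-\zeta .
\]
All derivatives of positive order of $E_a$ are divisible by $p^e$, so $d\zeta=0$.

Let $b\in k^n$, and take $a\in A$ with $b\equiv a\pmod p$. Modulo $p^e$ we have $E_a(b)\equiv1$, and $E_{a'}(b)\equiv0$ for $a'\ne a$. Hence the coefficients of $\theta$ and of $\theta_a$ have the same values and derivatives at $b$. A coefficient of $\theta_a$ is a sum of terms $r(x-a)^\alpha$ with $\alpha!\,r=p^er=0$. The nonzero derivatives of such a term have the form $r(\alpha!/\gamma!)(x-a)^\gamma$. They vanish at $b$, because $(b-a)^\gamma$ is divisible by $p^{|\gamma|}$, and hence by the $p$-part of $\gamma!$. So $\theta\in J\Omega$.
\end{proof}

\begin{theorem}\label{thm:unitary}
If $k$ satisfies $(*)$, then $CP(G)=S_1+K$.
\end{theorem}

\begin{proof}
Let $f\in CP(G)$ begin with the $2s$-form $\omega$. Apply Lemma \ref{lem:lift} to $\eta=2^{s+1}\omega$. The resulting $\theta$ has coefficients in $2^{s+1}k$, say $\theta=2^{s+1}\omega_1$. Then $\omega_1\in\varphi(K)$ and $2^{s+1}d(\omega-\omega_1)=0$. Now use Lemma \ref{lem:closed} and the reduction principle.
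\end{proof}

If $k$ is torsion-free, then $J=0$ and the theorem reads $CP(G)=\widetilde S$. We next compute $J$ for finite fields, Galois rings and $\ZZ/p^e$. By the Chinese remainder theorem this also covers $\ZZ/N$.

\begin{lemma}\label{lem:galois}
Suppose that $p$ is nilpotent in $k$ and $k/pk$ is a field of finite order $\ell$. Put $y_i=x_i^\ell-x_i$, and write $h\in k[X]$ as $\sum h_\alpha y^\alpha$, where each $h_\alpha$ has degree less than $\ell$ in each variable. Then $h\in J$ if and only if $\alpha!\,h_\alpha=0$ for all $\alpha$.
\end{lemma}

\begin{proof}
If $c\in G$ is even, then $c^\ell-c$ is the sum of an element of $pk$ and of even elements of square zero. Since $p^j\in j!\,k$ for all $j$, the $n$th power of $c^\ell-c$ lies in $n!\,G$. This proves sufficiency.

For necessity, discard the terms with $\alpha!\,h_\alpha=0$, and choose a remaining $\alpha$ with $|\alpha|$ least. By Hensel's lemma, $x^\ell-x$ has $\ell$ roots in $k$ that are distinct modulo $p$. At any point $a$ whose coordinates are among these roots,
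\[
 0=(\partial^\alpha h)(a)=\alpha!\,h_\alpha(a)\prod_i(\ell a_i^{\ell-1}-1)^{\alpha_i}.
\]
The product is a unit, as is the Vandermonde determinant of the roots. So $\alpha!\,h_\alpha=0$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:galois}
Let $k$ be as in Lemma \ref{lem:galois}, of characteristic $p^e$ with $p$ odd. Then
\begin{align*}
 T(G)&=\Tt+\Bigl\{r\prod_i(x_i^\ell-x_i)^{\alpha_i}\Bigm|\alpha!\,r=0\Bigr\}^T,\\
 CP(G)&=T(G)+\{w_{1,1},\,w_{n,p^j},\,p^{e-j}x_0^{p^j}w_{n,p^j}\mid n\ge0,\ 1\le j\le e\}^S .
\end{align*}
\end{corollary}

\begin{proof}
The first equality follows from Lemma \ref{lem:galois}, Proposition \ref{prop:criterion} and the reduction principle. The second follows from Theorem \ref{thm:unitary} and Lemma \ref{lem:handy}, since the annihilator of $p^j$ is $p^{e-j}k$.
\end{proof}

The case $e=1$ recovers the results of \cite{BRf} in odd characteristic. Over an infinite field $J=0$, and Theorem \ref{thm:unitary} with Lemma \ref{lem:handy} recovers the description in \cite{BR,BKKS,Gr}.

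\begin{example}
Let $p$ be an odd prime, $k=\ZZ[t]/(p^2,pt)$ and $f=(x^p-x)^{2p}$. The annihilator of $p$ has index $p$ in $k$, and $p^2=0$, so $p(x^p-x)^p\in J$. This polynomial divides $f'$, so $f\in CP(G)$.

Suppose that $f\in S_1+K$. Applying $\varphi_0$ and setting the other variables to zero gives $f=h+h_1$ in $k[x]$, with $h'=0$ and $h_1\in J$. Since $k/pk=\mathbb F_p[t]$ is an infinite domain, $h_1\in pk[x]$. The coefficient of $x^{2p}$ in $f$ is $1$, so in $h$ it is a unit. As $2p\ne0$ in $k$, this contradicts $h'=0$. Thus $CP(G)\ne S_1+K$.
\end{example}

We now replace $(*)$ by the assumption that $k$ is Noetherian. The proof uses Higman's lemma \cite{Hi} in the way introduced by Cohen \cite{Co}. The substitutions that duplicate variables are modelled on the ordered surjections of Sam and Snowden \cite{SS}.

\begin{theorem}\label{thm:noeth}
Let $k$ be Noetherian, and let $N\ge1$ annihilate its torsion subgroup. There are finitely many $f_1,\dots,f_t\in CP(G)$, with $Nf_i=0$, such that
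\[
 CP(G)=\widetilde S+\{f_i\,x_0^Nw_{n,q}\mid 1\le i\le t,\ n\ge0,\ q\in\PP\}^S .
\]
In each product, $f_i$ is written in variables different from $x_0,\dots,x_{2n}$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:unitary} for $\ZZ$, the $T$-space $\widetilde S$ contains every integer polynomial $f$ with $d\varphi(f)=0$. Hence $\widetilde S$ is a subalgebra and contains every $g^Nh^N-(gh)^N$. It is central modulo $\Tt$.

Let $D=\{f\in CP(G)\mid N\varphi(f)=0\}$. If $f\in CP(G)$, then $d\varphi_s(f)$ is torsion, and so $\varphi_s(f)''$ is torsion. Subtracting elements of $\widetilde S$ that begin with $\varphi_s(f)'$, for $s=0,1,\dots$ in turn, shows that $CP(G)=\widetilde S+D$.

For $f_1,\dots,f_t\in D$, let $E(f_1,\dots,f_t)$ be spanned by $\Tt$ and the products $vh^Nz$, where $v$ is a value of some $f_i$, $h\in\ko$ and $z\in\widetilde S$. This is a $T$-space. It lies in $D$ because $[h^N,y]\equiv Nh^{N-1}[h,y]\pmod{\Tt}$. By the first paragraph, it is closed under multiplication by $\widetilde S$ and by $N$th powers. It suffices to prove that $D=E(f_1,\dots,f_t)$ for some $f_i$, since altering $f_i$ modulo $\Tt$ then gives $Nf_i=0$.

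Order the even terms $x^m\eps_I$ in $x_1,\dots,x_n$ as follows. A term with smaller $|I|$ is greater. For equal $|I|$, compare the vectors $m$ lexicographically, and then the indicator vectors of $I$. For fixed $n$ this is a well-ordering. If $f\notin\Tt$ is a polynomial in $x_1,\dots,x_n$, its \emph{leading term} is the greatest term $x^m\eps_I$ occurring in $\varphi(f)$. For $1\le i\le n+1$ and $c\in\ZZ/N$ put
\[
 \mu_{i,c}=\min\{m_l\mid l<i,\ m_l\equiv c\pmod N\}\in\mathbb N\cup\{\infty\}.
\]
Attach to $f$ a word of length $n+1$. For $i\le n$, the $i$th letter has a \emph{type}, which records $m_i\bmod N$ and whether $i\in I$, and it has \emph{entries} $m_i$ and the $\mu_{i,c}$. The last letter has a type of its own, and entries $\mu_{n+1,c}$. One letter lies below another if their types agree and each entry of the first is at most the corresponding entry of the second. By the lemmas of Dickson and Higman, the words are well-quasi-ordered by embedding.

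\emph{Claim.} Let $f^*$ be a polynomial in $x_1,\dots,x_{n^*}$ with leading term $x^{m^*}\eps_{I^*}$, and suppose that the word of $f\in D$ embeds in that of $f^*$. Then $E(f)$ contains a polynomial in $x_1,\dots,x_{n^*}$ with this leading term and with the leading coefficient of $f$.

Let $e$ be the increasing map of positions that gives the embedding, so that $e(n+1)=n^*+1$. Let $B$ be the set of $j\in I^*$ outside the image of $e$. Then $|B|=|I^*|-|I|$ is even. Define $\pi:\{1,\dots,n^*\}\setminus B\to\{1,\dots,n\}$ as follows. Put $\pi(e(i))=i$. For any other $j$, let $i$ be least with $e(i)>j$, and put $c=m^*_j\bmod N$. Then $\mu_{i,c}\le\mu^*_{e(i),c}\le m_j^*$. So there is $l<i$ with $m_l\le m^*_j$ and $m_l\equiv m_j^*\pmod N$, and we put $\pi(j)=l$. Note that $e(l)<j$.

Substitute $x_i\mapsto\prod_{\pi(j)=i}x_j$ in $f$. This sends $\eps_i$ to $\sum_{\pi(j)=i}\eps_j$. Since $e(i)$ is the least element of $\pi^{-1}(i)$, the new leading term is $\prod_jx_j^{m_{\pi(j)}}\eps_{e(I)}$, with unchanged coefficient. Now multiply by the $N$th powers $x_j^{m^*_j-m_{\pi(j)}}$, $j\notin B$, and by $\pm\prod_{j\in B}x_j^{m^*_j-1}u_B\in\widetilde S$. This proves the claim.

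Suppose that no finite family generates $D$ in the required sense. Having chosen $f_1,\dots,f_{t-1}$, take $n$ such that $D\setminus E(f_1,\dots,f_{t-1})$ contains a polynomial in $x_1,\dots,x_n$. Let $f_t$ be such a polynomial with least leading term. Some infinite subsequence of the $f_t$ has increasing words. Since $k$ is Noetherian, the leading coefficient of one of its members $f_t$ lies in the ideal generated by those of the earlier members. By the claim, we can cancel the leading term of $f_t$ with an element of $E(f_1,\dots,f_{t-1})$ in the same variables. This contradicts the choice of $f_t$.
\end{proof}

\section{The rings over which the central polynomials are finitely generated}

We need two more tools. First, the formula for $d$ in Section 2 shows that
\begin{equation}\label{eq:res}
 \text{the coefficient of }\prod_{i=1}^nx_i^{q-1}dx_i\text{ in an exact form lies in }qk .
\end{equation}

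Second, suppose that $k$ is a field of odd characteristic. We use the isomorphism of \cite{FS} in the following form. For even forms $\gamma,\delta$ we have
\[
 (\gamma+d\gamma)(\delta+d\delta)=(\gamma\delta+d\gamma\,d\delta)+d(\gamma\delta+d\gamma\,d\delta).
\]
So the value of $f$ at $x_i+dx_i\in\Omega$ is $\psi(f)+d\psi(f)$, for an even form $\psi(f)$. The map $\psi$ kills $\Tt$, preserves multidegrees, and sends $x^\alpha u_I$ to $2^{|I|/2}x^\alpha dx_I$ plus forms of higher degree. It therefore identifies $\ko/\Tt$ with the space of even forms. Under $\psi$, the substitution $x_i\mapsto g_i$ becomes $x_i\mapsto\psi(g_i)$, $dx_i\mapsto d\psi(g_i)$, and the $\psi(g_i)$ may be arbitrary even forms. The form $\psi([f,g])=2\,d\psi(f)\,d\psi(g)$ is exact. On $w_{n,q}$ and $x_0^qw_{n,q}$ we have $\psi=2^n\varphi$.

\begin{theorem}\label{thm:fg}
For a Noetherian ring $k$, the following are equivalent.
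\begin{enumerate}
\item[(i)] $CP(G)$ is a finitely generated $T$-space.
\item[(ii)] $CP(G_0)$ is a finitely generated $T$-space.
\item[(iii)] $k=k'\times k''$, where $k'$ is a $\mathbb Q$-algebra and $2$ is nilpotent in $k''$. Either factor may be zero.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (iii). The factors can be treated separately. Over a $\mathbb Q$-algebra, Lemma \ref{lem:handy} shows that $w_{1,1}$ and $w_{2,1}$, together with $1$ in the unitary case, are generators. So let $2^e=0$ in $k$, with $e\ge1$. Note that a finitely generated $T$-ideal is a finitely generated $T$-space.

For $G$, apply Theorem \ref{thm:noeth} with $N=2^e$, and include $1$ among the $f_i$. Then $CP(G)$ is generated by the $f_ix_0^Nw_{n,q}$. Those with $n\ge e$ lie in $\Tt+\{w_{e,1}\}^T\subseteq T(G)$. By Lemma \ref{lem:handy}, those with $n\ge1$ and $q$ odd follow from the cases $(n,q)=(1,1),(2,1)$. Those with $q=2^j>N$ follow, modulo $\Tt$, from the case $q=N$. Finitely many generators remain.

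For $G_0$, the $w_{n,q}$ with $q$ odd lie in $\{w_{1,1},w_{2,1}\}^S$, and all but finitely many of the others lie in $K_0$. Consider a spanning element $rx^\alpha u_I$ of $K_0$. Adding a commutator to a monomial, or raising an even exponent by two, contributes a factor $2$ to $2^{|I|/2}\alpha!$. Hence there are $\beta\le\alpha$ and $L\subseteq I$ such that $rx^\beta u_L$ lies in $K_0$ and has degree between $1$ and $2e$. By the reduction principle, these elements and $[x_1,x_2,x_3]$ generate $K_0$ as a $T$-ideal. Since $k$ is Noetherian, finitely many of them suffice.

Now assume that (iii) fails. Then $k$ maps onto a field of odd characteristic, or onto a domain of characteristic zero in which $2$ is not invertible. Indeed, otherwise the odd primes are invertible in $k$, and $2$ is zero or invertible modulo each of the finitely many minimal prime ideals. This splits the spectrum into two closed sets and gives (iii).

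A finite generating set over $k$ would give, over the quotient ring, finitely many central polynomials whose $T$-space contains all $w_{n,q}$ with $n\ge1$. We show that this is impossible for both kinds of quotient.

Over a field of characteristic $p>2$ we use a version of Shchigolev's example \cite{Sh}. By Theorems \ref{thm:nonunitary} and \ref{thm:unitary} and Lemma \ref{lem:handy}, there is $M$ such that the $T$-space in question lies in the span of $T(G_0)$, the commutators, and the values in $\ko$ of the $x_0^pw_{n,p}$ with $n<M$. Let $\lambda(f)$ be the coefficient of $\prod_{i=1}^{2M}x_i^{p-1}dx_i$ in $\psi(f)$. By \eqref{eq:res}, $\lambda$ vanishes on commutators. It vanishes on $T(G_0)$, which is spanned modulo $\Tt$ by multiples of the $x_i^p$.

A value of $x_0^pw_{n,p}$ has image $2^n\gamma_0^p\prod_{i=1}^{2n}\gamma_i^{p-1}d\gamma_i$, with the $\gamma_i$ even forms. All the factors are closed, and $\gamma_0^p$ has degree zero. The map $\gamma\mapsto\gamma^{p-1}d\gamma$ is additive modulo exact forms, since $((\gamma+\delta)^p-\gamma^p-\delta^p)/p$ is an integer polynomial. It also kills monomial forms of positive even degree, since they have square zero. So the image is a $2n$-form modulo exact forms, and $\lambda$ vanishes on it. However, $\lambda(w_{M,p})=2^M\neq0$.

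Over a domain $A$ of characteristic zero, the polynomials lie in the $T$-space of $A_1\langle X\rangle$ generated by finitely many $w_{n,q}$. Let $Q$ be the product of the $q$ that occur. For every $f$ in this $T$-space, $Q\varphi_1(f)$ is exact. Indeed, only values of the $w_{1,q}$ contribute, and $q\bar g^{q-1}\bar h^{q-1}d\bar g\,d\bar h=d(\bar g^q\bar h^{q-1}d\bar h)$. Taking $f=w_{1,2^j}$ with $2^j\nmid Q$, we get $Q\in2^jA$ from \eqref{eq:res}. This makes $2$ invertible in $A$, a contradiction.
\end{proof}

\section{The limit $T$-spaces over an infinite field of characteristic $p>2$}

In this section $k$ is an infinite field of characteristic $p>2$, and $q,q'$ are powers of $p$, possibly $1$. All $T$-spaces lie in $\ko$. They contain the multihomogeneous components of their elements. By Zorn's lemma, each $T$-space that is not finitely generated lies in a limit one.

For $n\ge1$, let $R_n$ be the $T$-space generated by $\Tt+\{w_{n+1,1}\}^T$ and the central polynomials of $G$ in $x_1,\dots,x_{2n}$. We use the fact that $CP(G)$ and the $R_n$ are limit $T$-spaces (\cite{BKKS} and \cite[Theorem 4]{GKS}).

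The next lemma is close to results of Grishin and Tsybulya \cite{GT} on the $T$-spaces of $\ko/\Tt$, and we include a proof for completeness.

\begin{lemma}\label{lem:monomial}
A $T$-space $U\supseteq\Tt$ is generated by $\Tt$ and those of the polynomials $w_{n,q}$, $x_0^qw_{n,q}$, $n\ge0$, that it contains.
\end{lemma}

\begin{proof}
Let $U'$ be the $T$-space so generated, and let $\omega\in\psi(U)$ have multidegree $m\ne0$. Let $q$ be the largest power of $p$ dividing all $m_i$, say with $p\nmid m_1/q$. Let $x^m\rho$ be the lowest nonzero component of $\omega$, of degree $2s$. It suffices to show that $x^m\rho\in\psi(U')$, since we can then subtract it and continue. We shall use the congruences
\[
 \binom{m_i-1}{q-1}\equiv1\quad(m_i>0),\qquad\binom{m_1}{q}\equiv m_1/q\pmod p .
\]

Suppose first that $s\ge1$, and let $\eps_I$ occur in $\rho$. Setting $x_j=1$ for $j\notin I$ gives $\prod_{i\in I}x_i^{m_i-1}dx_i\in\psi(U)$. Substitute $1+x_i$ for $x_i$, and take the component of degree $q$ in each variable. This gives $w_{s,q}\in U$. By the pullback used in \eqref{eq:sub1}, $\psi(U')$ contains every $x^m(\sum_i(m_i/q)\eps_i)\eps_L$ with $|L|=2s-1$. Subtracting such forms, we may assume that $\rho$ does not involve $\eps_1$. This also holds if $s=0$.

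If $\rho$ is now zero we are done. Otherwise let $\eps_I$ occur in it. Setting $x_j=1$ for $j\notin I\cup\{1\}$ gives $x_1^{m_1}\prod_{i\in I}x_i^{m_i-1}dx_i\in\psi(U)$. The same translation gives $x_0^qw_{s,q}\in U$. By the pullback used in \eqref{eq:sub2}, $x^m\rho\in\psi(U')$.
\end{proof}

\begin{definition}
Call a $T$-space $U\supseteq\Tt$ \emph{full} if there is $s\ge0$ such that $x_0w_{s,1}\in U$ and, for each $n$ with $1\le n<s$, $U$ contains $x_0^qw_{n,q}$ for some $q$.
\end{definition}

\begin{lemma}\label{lem:full}
A full $T$-space is finitely generated and contains every $w_{n,q}$ with $n\ge1$. A $T$-space $U\supseteq\Tt$ that is not full lies in $CP(G)$ or in some $R_n$.
\end{lemma}

\begin{proof}
We work modulo $\Tt$. The polynomial $x_0w_{s,1}$ generates all $w_{n,q}$ and $x_0^qw_{n,q}$ with $n\ge s$. By Lemma \ref{lem:handy} (iii) and the translation above, $x_0^qw_{n,q}$ generates $x_0^{q'}w_{n,q'}$ for $q'\ge q$, and $w_{n,q'}$ for all $q'$. With Lemma \ref{lem:monomial}, this proves the first statement.

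Let $U$ not be full. If it contains no $x_0w_{s,1}$, then all its generators from Lemma \ref{lem:monomial} are central, so $U\subseteq CP(G)$. Otherwise take the least $s$ with $x_0w_{s,1}\in U$, and choose $n$ with $1\le n<s$ such that $U$ contains no $x_0^qw_{n,q}$. The generators with more than $n$ commutators lie in $\Tt+\{w_{n+1,1}\}^T$. The others are central polynomials in at most $2n$ variables. So $U\subseteq R_n$.
\end{proof}

\begin{proposition}\label{prop:three}
Let $p=3$, and let $V$ be a $T$-space such that $V+\Tt$ is full. Then $\Tt\subseteq V$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:full}, $V+\Tt$ contains $w_{1,1}$ and $w_{2,3}$. Since $\Tt$ has no elements of degree two, $w_{1,1}\in V$.

Choose $t\in\Tt$ with $w_{2,3}+t\in V$. By Lemma \ref{lem:handy} (i), $t=c+t_1$, where $c$ is a sum of commutators and $t_1$ is a sum of products of two commutators. We may assume that these involve only $x_1,\dots,x_4$. Then $f=w_{2,3}+t_1$ lies in $V$ and in the square of the commutator ideal. So
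\[
 \psi(f)=\psi(w_{2,3})-\psi(c)=h\,dx_1dx_2dx_3dx_4
\]
for some $h\in k[x_1,\dots,x_4]$. As $\psi(c)$ is exact, \eqref{eq:res} shows that $h\ne0$.

Choose $a\in k^4$ with $h(a)\ne0$, and let $g\in V$ be the multilinear component of $f(a_1+x_1,\dots,a_4+x_4)$. It is a linear combination of products of two commutators of variables, and $\psi(g)=h(a)\,dx_1dx_2dx_3dx_4$. Let $\sigma$ permute $x_2,x_3,x_4$ cyclically. Modulo elements $[[x_i,x_j],[x_l,x_m]]$, which lie in $V\cap\Tt$, we have
\[
 g\equiv(\alpha+\beta\sigma+\gamma\sigma^2)\,w_{2,1}\qquad\text{for some }\alpha,\beta,\gamma\in k .
\]
Since $\sigma$ is even, $4(\alpha+\beta+\gamma)=h(a)\ne0$. In characteristic three,
\[
 (\alpha+\beta\sigma+\gamma\sigma^2)^3=(\alpha+\beta+\gamma)^3 ,
\]
so $w_{2,1}\in V$. Now Lemma \ref{lem:handy} (i) gives $\Tt\subseteq V$.
\end{proof}

\begin{proposition}\label{prop:five}
If $p\ge5$, there is a $T$-space $V$ that is not finitely generated although $V+\Tt$ is full.
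\end{proposition}

\begin{proof}
Take generic $2\times2$ matrices $X_i=a_i+Y_i$, where $a_i$ is a scalar indeterminate and $Y_i$ is a generic matrix of trace zero. In the polynomial ring on the $a_i$ and the entries of the $Y_i$, let $\fm$ be the ideal generated by those entries. For $f\in\ko$ write $f(X)=a'+Y'$, with $a'$ scalar and $\tr Y'=0$. Then
\begin{equation}\label{eq:taylor}
 a'\equiv\bar f(a)\pmod{\fm},\qquad Y'\equiv\sum_j\frac{\partial\bar f}{\partial x_j}(a)\,Y_j\pmod{\fm^2}.
\end{equation}
In particular the entries of $Y'$ lie in $\fm$. Hence
\[
 W=\{f\in\ko\mid\tr f(X)\in\fm^{3p+1}\}
\]
is a $T$-space.

We use two standard facts about traceless $2\times2$ matrices $Y,Z$. One is that $YZ+ZY$ is the scalar $\tr(YZ)$. The other, which follows from it, is that $Y$ anticommutes with $[Y,Z]$. Put $\tau_i(u)=x_iu+ux_i$. On scalar multiples of $[X_i,X_j]$, the operator $\tau_i$ then acts as multiplication by $2a_i$.

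We first show that every $T$-space containing $W+\Tt$ is full. The standard polynomial $s_4$ is an identity of $2\times2$ matrices, and $s_4\equiv6w_{2,1}\pmod{\Tt}$. Since $p\ge5$, we obtain $x_0w_{2,1}\in W+\Tt$. Next let $q=p^2$, and consider
\[
 x_0^q\cdot\tau_1^{q-1}\tau_2^{q-1}([x_1,x_2])\equiv4^{q-1}x_0^qw_{1,q}\pmod{\Tt}.
\]
Since $X_0^q=a_0^q+Y_0^q$, the trace of the left side is $(4a_1a_2)^{q-1}\tr(Y_0^q[Y_1,Y_2])$. This lies in $\fm^{q+2}\subseteq\fm^{3p+1}$. So $x_0^qw_{1,q}\in W+\Tt$, as required.

It remains to find an infinite strictly ascending chain of $T$-spaces above $W$, for then its union can be taken as $V$. Let $\Delta=\tr(Y_1[Y_2,Y_3])$. It is a nonzero constant times the determinant of the coordinates of $Y_1,Y_2,Y_3$ in $\mathfrak{sl}_2$. Put $v_1=[x_2,x_3]$, $v_2=[x_3,x_1]$ and $v_3=[x_1,x_2]$. In a suitable basis of $\mathfrak{sl}_2$, the coordinates of the $v_i(X)$ are the cofactors of that determinant. So the trace of $v_1[v_2,v_3]$ at $X$ is $\kappa\Delta^2$, with $\kappa\in k$ nonzero. For $n\ge0$ put
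\[
 c_n=bb'+b'b,\qquad\text{where }b=\tau_2^n\tau_3^n(v_1),\quad b'=[\tau_1^n(v_2),v_3].
\]
Then $c_n(X)$ is the scalar $\kappa(8a_1a_2a_3)^n\Delta^2$. Hence a suitable scalar multiple $g_q$ of $c_{p(q-1)}\,c_0^{(p-3)/2}\,x_1[x_2,x_3]$ satisfies
\[
 \tr g_q(X)=\bigl((a_1a_2a_3)^{q-1}\Delta\bigr)^p .
\]

We claim that $g_{q'}\notin W+\{g_q\mid q<q'\}^S$ for every $q'$. It suffices to consider values of $g_q$ at polynomials $f_1,f_2,f_3$ in $x_1,x_2,x_3$. By \eqref{eq:taylor}, the trace of such a value is congruent modulo $\fm^{3p+1}$ to $H(a)^p\Delta^p$, where
\[
 H\,dx_1dx_2dx_3=\prod_{i=1}^3\bar f_i^{\,q-1}d\bar f_i .
\]
If the claim were false, $(x_1x_2x_3)^{p(q'-1)}$ would be a linear combination of such powers $H^p$.

However, the coefficient of $(x_1x_2x_3)^{q'-1}$ in $H$ is zero. To see this, treat the coefficients of the $\bar f_i$ as indeterminates over $\ZZ$. The form $qH\,dx_1dx_2dx_3$ is then exact. By \eqref{eq:res} the coefficient in question is divisible by $q'/q$, and hence by $p$. So $(x_1x_2x_3)^{p(q'-1)}$ occurs in no $H^p$. This proves the claim and gives the required chain.
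\end{proof}

\begin{theorem}\label{thm:limit}
Let $k$ be an infinite field of characteristic $p>2$.
\begin{enumerate}
\item[(i)] The limit $T$-spaces containing $\Tt$ are exactly $CP(G),R_1,R_2,\dots$.
\item[(ii)] If $p=3$, there are no other limit $T$-spaces in $\ko$.
\item[(iii)] If $p\ge5$, there is a limit $T$-space that does not contain $\Tt$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $V$ be a limit $T$-space. If $V+\Tt$ is not full, then by Lemma \ref{lem:full} $V$ lies in $CP(G)$ or in some $R_n$, and equality holds by maximality. If $V+\Tt$ is full, then it is finitely generated, so $V$ does not contain $\Tt$. This proves (i). By Proposition \ref{prop:three} the second alternative cannot occur for $p=3$, which proves (ii).

For (iii), take a limit $T$-space containing the $T$-space of Proposition \ref{prop:five}. If it contained $\Tt$, it would be full and hence finitely generated.
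\end{proof}

The limit $T$-space in (iii) is obtained from Zorn's lemma. We have not determined all limit $T$-spaces for $p\ge5$.

\begin{thebibliography}{00}

\bibitem{BR} C. Bekh-Ochir and S. A. Rankin, \emph{The central polynomials of the infinite dimensional unitary and nonunitary Grassmann algebras}, arXiv:0905.1049.

\bibitem{BRn} C. Bekh-Ochir and S. A. Rankin, \emph{Examples of associative algebras for which the $T$-space of central polynomials is not finitely based}, arXiv:0905.1116.

\bibitem{BRf} C. Bekh-Ochir and S. A. Rankin, \emph{The identities and the central polynomials of the infinite dimensional unitary Grassmann algebra over a finite field}, Comm. Algebra {\bf 39} (2011), 819--829.

\bibitem{BEJKL} S. Bhupatiraju, P. Etingof, D. Jordan, W. Kuszmaul and J. Li, \emph{Lower central series of a free associative algebra over the integers and finite fields}, J. Algebra {\bf 372} (2012), 251--274; arXiv:1203.1893.

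\bibitem{BKKS} A. Brand\~ao Jr., P. Koshlukov, A. Krasilnikov and \'E. A. da Silva, \emph{The central polynomials for the Grassmann algebra}, Israel J. Math. {\bf 179} (2010), 127--144.

\bibitem{Co} D. E. Cohen, \emph{On the laws of a metabelian variety}, J. Algebra {\bf 5} (1967), 267--273.

\bibitem{DKV} G. Dor, A. Kanel-Belov and U. Vishne, \emph{The Grassmann algebra over arbitrary rings and minus sign in arbitrary characteristic}, Trans. Amer. Math. Soc. Ser. B {\bf 7} (2020), 227--253.

\bibitem{FS} B. Feigin and B. Shoikhet, \emph{On $[A,A]/[A,[A,A]]$ and on a $W_n$-action on the consecutive commutators of free associative algebras}, Math. Res. Lett. {\bf 14} (2007), 781--795.

\bibitem{GKS} D. J. Gon\c calves, A. Krasilnikov and I. Sviridova, \emph{Limit $T$-subspaces and the central polynomials in $n$ variables of the Grassmann algebra}, J. Algebra {\bf 371} (2012), 156--174; arXiv:1207.6367.

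\bibitem{GJ} A. Gordienko and G. Janssens, \emph{$\ZZ S_n$-modules and polynomial identities with integer coefficients}, arXiv:1307.0733.

\bibitem{Gr} A. V. Grishin, \emph{On the structure of the centre of a relatively free Grassmann algebra}, Russian Math. Surveys {\bf 65} (2010), 781--782.

\bibitem{GT} A. V. Grishin and L. M. Tsybulya, \emph{On the multiplicative and $T$-space structure of the relatively free Grassmann algebra}, Sb. Math. {\bf 200} (2009), 1299--1338.

\bibitem{Hi} G. Higman, \emph{Ordering by divisibility in abstract algebras}, Proc. London Math. Soc. (3) {\bf 2} (1952), 326--336.

\bibitem{SS} S. V. Sam and A. Snowden, \emph{Gr\"obner methods for representations of combinatorial categories}, J. Amer. Math. Soc. {\bf 30} (2017), 159--203.

\bibitem{Sh} V. V. Shchigolev, \emph{Examples of $T$-spaces with an infinite basis}, Sb. Math. {\bf 191} (2000), 459--476.

\end{thebibliography}
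\end{document}
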